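\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Jordan's theorem for almost all orbit lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite group acting with $k$ orbits, of lengths $n_1,\dots,n_k$, we ask whether these lengths force it to contain a derangement. For one nontrivial orbit they do, by Jordan's theorem of 1872. For two orbits, Anzanello and Eberhard (2026) found a sufficient condition, which holds for about $32\%$ of all pairs, and asked which pairs force a derangement. We show that almost all pairs do, and likewise almost all $k$-tuples. In fact, for each $k$ there is a set of integers of density zero which contains an orbit length of every action with $k$ orbits and no derangement. For lengths up to $x$, the smallest such set has $x/(\log x)^{1+o(1)}$ elements. We also count, up to a factor $(\log\log x)^2$, the pairs which do not force a derangement when one length is a fixed prime power.
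\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jordan's theorem and intransitive groups}
A {\em derangement} in a group acting on a set is an element with no fixed point. All groups here are finite. Jordan \cite{Jordan} proved in 1872 that a group acting transitively on more than one point contains a derangement. Fein, Kantor and Schacher \cite{FKS} showed that there is one of prime power order. See Serre \cite{Serre} for applications and Harper \cite{Harper} for a survey.

Jordan's theorem already fails for two orbits. For instance, let the map $z\mapsto az+b$ act on $\F_p$ as usual, and on a disjoint copy of $\F_p^\times$ as multiplication by $a$. It has a fixed point in the first orbit if $a\ne1$, and in the second if $a=1$. The simple groups having an action with two nontrivial orbits and no derangement were classified by Bubboloni, Spiga and Weigel \cite{BSW}.

Ellis and Harper \cite{EH} conjectured that a group with two nontrivial orbits of equal length contains a derangement. After partial results in \cite{EH} and \cite{LPV}, this was proved by Anzanello and Eberhard \cite[Corollary 2]{AE}. They obtained a derangement whenever the two lengths $m,n>1$ satisfy
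\begin{equation}\label{AEcond}
\gcd(m,n-1)=\gcd(m-1,n)=1 .
\end{equation}
They noted that the pair $(3,55)$ forces a derangement without satisfying \eqref{AEcond}, and asked which pairs force one \cite[Question 4]{AE}.

\subsection{Intersective tuples}
Call a tuple $(n_1,\dots,n_k)$ of positive integers {\em intersective} if some group acts with exactly $k$ orbits, of these lengths, and has no derangement. Condition \eqref{AEcond} rules out a set of pairs of density
\[
\prod_p\Big(1-\frac2{p^2}\Big)=0.3226\ldots .
\]
We answer the question of Anzanello and Eberhard for a set of pairs of density one, and we treat any number of orbits. It turns out that no relation between the lengths needs to be assumed. It is enough that each length, taken by itself, is typical.

\begin{thm}\label{main}
For every $k\ge2$ there is a set $\cZ_k$ of positive integers, of natural density zero, with the following property. If a group acts with at most $k$ orbits and no orbit length lies in $\cZ_k$, then the group contains a derangement.
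\end{thm}

For lengths in a bounded range we determine, up to a power of $\log\log x$, how many must be excluded. Let $z_k(x)$ be the least size of a set containing an entry of every intersective $k$-tuple in $[1,x]^k$.

\begin{thm}\label{sharp}
For $k\ge2$ and $x\ge16$,
\[
\frac{x}{\log x}\ll z_k(x)\ll_k \frac{x(\log\log x)^k}{\log x}.
\]
In particular, the proportion of intersective tuples in $[1,x]^k$ is $O_k\big((\log\log x)^k/\log x\big)$.
\end{thm}

When one of two lengths is held fixed, the answer depends on its prime factors. Let $E_m(x)$ be the number of $n\le x$ for which $(m,n)$ is intersective.

\begin{thm}\label{fixed}
Let $m>1$, let $q$ be its least prime factor, and put $\alpha=1-1/(q-1)$. For large $x$ the following hold.

(i) If $m$ is odd, then $E_m(x)\ll_m x(\log\log x)^2/(\log x)^{\alpha}$.

(ii) If $m$ is a power of $q$, then $E_m(x)\gg_m x/(\log x)^{\alpha}$.
\end{thm}

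Thus $E_m(x)=x/(\log x)^{\alpha+o(1)}$ for every prime power $m$. The partners of an odd $m>1$ have density zero, while those of a power of $2$ have positive lower density.

We do not obtain a list of all intersective tuples. Nor do we find their exact order of growth: the examples of \S\ref{sec:examples} give $\gg x^{k-1}$ of them in $[1,x]^k$, far fewer than Theorem \ref{sharp} allows.

\subsection{Connection with roots of polynomials}
Let $f\in\Z[X]$ be nonconstant. The Galois group of $f$ acts on the roots, and the orbit lengths are the degrees of the distinct irreducible factors of $f$ over $\Q$. For all but finitely many primes $p$, the polynomial has a root modulo $p$ exactly when a Frobenius element at $p$ fixes a root. So by the Chebotarev density theorem, $f$ has a root modulo all large primes if and only if its Galois group has no derangement; see \cite{BB}. The example in \S1.1 corresponds to
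\[
(X^p-2)(X^{p-1}+\dots+X+1).
\]
Theorem \ref{main} therefore gives an obstruction which depends only on the degrees of the factors.

\begin{cor}
Suppose a nonconstant $f\in\Z[X]$ has at most $k$ irreducible factors over $\Q$, and none of their degrees lies in $\cZ_k$. Then $f$ has no root modulo $p$ for a set of primes $p$ of positive density.
\end{cor}

\subsection{The method}
A typical integer factors as $n=sr$, where $r$ is squarefree and every prime factor of $r$ is much larger than $s$. We construct a derangement by lifting an element down a chief series, keeping the number of fixed blocks in an orbit of length $n$ at most $s$. When we reach a chief factor that contributes a prime $p\mid r$ to the length, we try to remove all these fixed blocks at once.

For a nonabelian factor this succeeds. The reason is that, for typical $n$, the only simple groups which can occur are alternating groups and groups $\PSL_2(\ell)$. Here we use a form of the theorem of Cameron, Neumann and Teague \cite{CNT} on degrees of primitive groups, and with it the classification of finite simple groups.

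For an abelian factor we use the fact that fewer than $p$ affine hyperplanes cannot cover a vector space over $\F_p$; hyperplane coverings are used in a similar way in \cite{LPV}. But now there is an obstruction. The stabilizer of a block carries a character with values in $\F_p^\times$, and if our element is not in its kernel, then every lift has a fixed point in that block. This can happen only if a prime already dividing the order of the element also divides $p-1$. So the obstruction spreads along chains of primes
\[
q_0\mid q_1-1,\qquad q_1\mid q_2-1,\qquad\dots .
\]
We show that fewer than $k$ primes account for the starting points of all these chains, and that for typical lengths the chains cannot reach every prime factor of $r$.

Section \ref{sec:criterion} contains the group theory, which is summarized in the criterion of Theorem \ref{criterion}. The abelian and nonabelian steps are in \S\ref{sec:ab} and \S\ref{sec:nonab}, and they are combined in \S\ref{sec:proof}. In \S\ref{sec:generic} we establish the properties of typical integers that the criterion needs. Theorem \ref{main} and the upper bounds in Theorems \ref{sharp} and \ref{fixed} are proved in \S\ref{sec:thin}. The lower bounds come from two families of examples in \S\ref{sec:examples}.

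\section{A criterion for the existence of a derangement}\label{sec:criterion}

\subsection{Admissible lengths and chains of primes}
By a {\em standard action} we mean that of $A_d$ on $d\ge7$ points, or that of $\PSL_2(\ell)$ on the $d=\ell+1$ points of the projective line, where $\ell\ge7$ is prime. The group is then called {\em standard of degree $d$}. These groups are simple, pairwise nonisomorphic and doubly transitive, and their outer automorphism groups have order $2$.

Let $\cD$ be the set consisting of the numbers $d(d-1)$ with $d\ge7$, together with all indices $[T:U]$, where $T$ is a nonabelian simple group and $U$ is a maximal subgroup which is not a point stabilizer in a standard action.

A factorization $n=sr$ is {\em $k$-admissible} if
\begin{itemize}
\item $r$ is odd and squarefree,
\item every prime factor of $r$ exceeds $ks$, and
\item no divisor of $n$ larger than $s$ lies in $\cD$.
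\end{itemize}
In this case $\gcd(s,r)=1$, so each prime factor of $r$ divides $n$ exactly once.

A {\em chain} of length $l\ge0$ from $q$ to $p$ is a sequence of primes $q=q_0,q_1,\dots,q_l=p$ with $q_{j-1}\mid q_j-1$ for each $j$, as in \cite{FKL}. It is strictly increasing. Given a set $P$ of primes and $R\subseteq P$, the {\em closure} $\overline R$ is the set of primes reached from $R$ by chains lying in $P$. Thus $R\subseteq\overline R$, and $\overline R$ contains every $p\in P$ which is $1$ modulo a member of $\overline R$.

\begin{thm}\label{criterion}
Let $G$ act with orbits $\Omega_1,\dots,\Omega_k$, whose lengths have $k$-admissible factorizations $n_i=s_ir_i$. Let $N$ be a normal subgroup of $G$ whose number of orbits on $\Omega_i$ divides $s_i$ for each $i$, and let $\gamma\in G/N$ have odd order. Write $P_i$ for the set of primes dividing $r_i$ and $Q$ for the set of primes dividing the order of $\gamma$, and put $P=Q\cup P_1\cup\dots\cup P_k$. Suppose that
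\begin{equation}\label{closurecond}
P_i\not\subseteq\overline{Q\cup R}\qquad\text{for all $i$ and all $R\subseteq P$ with $|R|<k$.}
\end{equation}
Then the coset $\gamma$ contains a derangement.
\end{thm}

Taking $N=G$ gives a condition on the lengths alone.

\begin{cor}\label{lengths}
Let $n_i=s_ir_i$, $1\le i\le k$, be $k$-admissible factorizations, and let $P=P_1\cup\dots\cup P_k$. If no $P_i$ is contained in the closure of fewer than $k$ members of $P$, then $(n_1,\dots,n_k)$ is not intersective.
\end{cor}

We prove Theorem \ref{criterion} in \S\ref{sec:proof}, once we have analyzed a single step of a chief series.

\subsection{Lifting through a minimal normal subgroup}\label{sec:lift}
Let a group $G$ act on a finite set, not necessarily faithfully, and let $M$ be a minimal normal subgroup. Inside one $G$-orbit, the $M$-orbits have a common length, which divides the length of the $G$-orbit. The group $G/M$ permutes the $M$-orbits. A lift of $\gamma\in G/M$ can have fixed points only in the $M$-orbits fixed by $\gamma$.

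Let $\pi$ be a set of primes. A {\em $\pi$-element} is one whose order has all its prime factors in $\pi$. The {\em $\pi$-part} of $h\in G$ is the $\pi$-element $h^u$, where $u$ is $1$ modulo the $\pi$-part of $|G|$ and $0$ modulo the complementary factor. If $\gamma$ is a $\pi$-element and $h$ lifts $\gamma$, then so does the $\pi$-part of $h$. In particular, $\pi$-elements lift to $\pi$-elements.

The group $M$ is either elementary abelian or a direct product of isomorphic nonabelian simple groups. We take these cases in turn.

\subsection{The case $M$ is abelian}\label{sec:ab}

\begin{lem}\label{abelian}
Let $M$ be an elementary abelian $p$-group and let $\gamma\in G/M$. Let $\Delta_1,\dots,\Delta_f$ be $M$-orbits of length $p$ fixed by $\gamma$, where $f<p$. Then $\gamma$ has a lift with at most one fixed point in each $\Delta_a$. If the order of $\gamma$ is prime to $p-1$, this lift has no fixed point in any $\Delta_a$.
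\end{lem}

\begin{proof}
Identify $\Delta_a$ with $\F_p$ so that $M$ induces the group of translations. The stabilizer of $\Delta_a$ normalizes $M$, so it acts by affine maps $z\mapsto\mu z+b$. The multiplier $\mu$ is a homomorphism from this stabilizer to $\F_p^\times$, trivial on $M$. Hence all lifts of $\gamma$ have the same multiplier $\mu_a$ on $\Delta_a$, and the order of $\mu_a$ divides both $p-1$ and the order of $\gamma$.

If $\mu_a\ne1$, then every lift has exactly one fixed point in $\Delta_a$. If $\mu_a=1$, then the lifts act as translations, each translation occurring equally often. The proportion of lifts with a fixed point in $\Delta_a$ is then $1/p$. Since $f<p$, some lift has no fixed point in any $\Delta_a$ with $\mu_a=1$. Finally, if the order of $\gamma$ is prime to $p-1$, then all $\mu_a$ equal $1$.
\end{proof}

\subsection{The case $M$ is not abelian}\label{sec:nonab}
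Write $M=T_1\times\dots\times T_c$, where each $T_a$ is isomorphic to the nonabelian simple group $T$. Conjugation by $G$ permutes the factors, and this permutation action factors through $G/M$.

\begin{lem}\label{structure}
Let $\Omega$ be a $G$-orbit whose length has a $k$-admissible factorization $n=sr$. Suppose that the length $e$ of the $M$-orbits in $\Omega$ is not prime to $r$. Then

(i) $T$ is standard, and its degree $d$ is divisible by a prime factor of $r$;

(ii) for each $\omega\in\Omega$, exactly one factor $T_a$ does not fix $\omega$, and the stabilizer $(T_a)_\omega$ has exactly one fixed point in the standard action of $T_a$.
\end{lem}

\begin{proof}
Let $p$ be a prime dividing both $e$ and $r$. Then $p$ divides $|T|$. Since $T$ acts faithfully on the cosets of any proper subgroup, every proper subgroup has index at least $p>s$.

Let $\omega\in\Omega$, and let $T_a$ be a factor not fixing $\omega$; there is one because $e>1$. Put $U=(T_a)_\omega$. As $T_a$ is normal in $M$, the index $[T_a:U]$ divides $e$, and hence $n$. So every proper subgroup of $T_a$ containing $U$ has index dividing $n$ and exceeding $s$. By admissibility this index is not in $\cD$.

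Applying this to a maximal subgroup containing $U$, we find that $T_a$ is standard and that $U$ fixes a point in the standard action. It cannot fix two points, since a two-point stabilizer has index $d(d-1)\in\cD$. Also $d$ divides $n$ and exceeds $s$, so $d$ is divisible by a prime $p'\mid r$. This proves (i).

Suppose that a second factor $T_b$ does not fix $\omega$. The stabilizer of $\omega$ in $T_a\times T_b$ normalizes $(T_a)_\omega$ and $(T_b)_\omega$. Its two projections therefore fix the unique fixed points of these groups, so its index in $T_a\times T_b$ is divisible by $d^2$. This index divides $e$, because $T_a\times T_b$ is normal in $M$. Then $(p')^2$ divides $n$, a contradiction. This proves (ii).
\end{proof}

\begin{lem}\label{nonabelian}
Suppose that $T$ is standard of degree $d$, and let $p$ be an odd prime dividing $d$. Let $\gamma\in G/M$ be a $\pi$-element, where $\pi$ is a set of odd primes containing $p$. Then $\gamma$ lifts to a $\pi$-element which has no fixed point in any orbit $\Omega$ satisfying the hypotheses of Lemma \ref{structure}.
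\end{lem}

\begin{proof}
Each $T_a$ contains an element $z_a$ of order $p$ which is a derangement in the standard action. In $A_d$ take a product of $d/p$ disjoint $p$-cycles. In $\PSL_2(\ell)$ take any element of order $p$, noting that $p$ does not divide the order $\ell(\ell-1)/2$ of a point stabilizer.

Let $g$ be a lift of $\gamma$ of odd order, and let $A$ be the set of $a$ for which $g$ normalizes $T_a$. The outer automorphism group of $T$ has order $2$, so for $a\in A$ the element $g$ acts on $T_a$ as conjugation by some $t_a\in T_a$. Then
\[
\Big(\prod_{a\in A}z_at_a^{-1}\Big)g
\]
acts on $T_a$ as conjugation by $z_a$, for each $a\in A$. Let $h$ be its $\pi$-part. Then $h$ lifts $\gamma$, so it normalizes exactly the factors $T_a$ with $a\in A$. Since $p\in\pi$, it still acts on these as conjugation by $z_a$.

Suppose that $h$ fixes a point $\omega\in\Omega$. Then $h$ normalizes the unique factor $T_a$ not fixing $\omega$, and also the subgroup $(T_a)_\omega$. Thus $a\in A$, and $z_a$ normalizes $(T_a)_\omega$. So $z_a$ fixes the unique fixed point of $(T_a)_\omega$ in the standard action, contrary to its choice.
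\end{proof}

\subsection{A proof of Theorem \ref{criterion}}\label{sec:proof}
Choose normal subgroups
\[
N=N_0>N_1>\dots>N_t=1
\]
of $G$ such that $N_{j-1}/N_j$ is minimal normal in $G/N_j$. Let $\Omega_{i,j}$ be the set of $N_j$-orbits on $\Omega_i$. The group $G/N_j$ is transitive on $\Omega_{i,j}$, and $|\Omega_{i,j}|$ divides $n_i$. Let $s_{i,j}$ be the largest divisor of $|\Omega_{i,j}|$ prime to $r_i$, so that $s_{i,j}$ divides $s_i$.

We construct elements $\gamma_j\in G/N_j$, each lifting the one before, and increasing subsets $R_j\subseteq P$. Let $f_{i,j}$ be the number of fixed points of $\gamma_j$ on $\Omega_{i,j}$, and put $\pi_j=\overline{Q\cup R_j}$, which consists of odd primes. We maintain the following conditions.

(a) $f_{i,j}\le s_{i,j}$ for all $i$.

(b) If $f_{i,j}>0$, then every prime of $P_i$ dividing $|\Omega_{i,j}|$ lies in $\pi_j$.

(c) $\gamma_j$ is a $\pi_j$-element.

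(d) $|R_j|$ is at most the number of $i$ with $f_{i,j}=0$.

These hold for $\gamma_0=\gamma$ and $R_0=\emptyset$, since $|\Omega_{i,0}|$ divides $s_i$. Assume they hold for $j-1$. Put $M=N_{j-1}/N_j$, let $e_i=|\Omega_{i,j}|/|\Omega_{i,j-1}|$ be the length of the $M$-orbits in $\Omega_{i,j}$, and set
\[
I=\{i:\ f_{i,j-1}>0\ \text{ and }\ \gcd(e_i,r_i)>1\}.
\]

For $i\notin I$, conditions (a) and (b) persist for any lift $\gamma_j$. Indeed, if $f_{i,j-1}=0$ then $f_{i,j}=0$. Otherwise $e_i$ is prime to $r_i$, so no new prime of $P_i$ appears, and $f_{i,j}\le e_if_{i,j-1}\le s_{i,j}$. Thus if $I$ is empty, we take $R_j=R_{j-1}$ and lift $\gamma_{j-1}$ to a $\pi_{j-1}$-element as in \S\ref{sec:lift}. Assume now that $I$ is nonempty.

Suppose $M$ is an elementary abelian $p$-group. For $i\in I$ we then have $p\in P_i$, $e_i=p$ and $s_i<p/k$. By (a),
\[
\sum_{i\in I}f_{i,j-1}\le\sum_{i\in I}s_i<p .
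\]
Apply Lemma \ref{abelian} to all the $M$-orbits fixed by $\gamma_{j-1}$ in the sets $\Omega_{i,j}$ with $i\in I$. We get a lift $\gamma_j$ with $f_{i,j}\le f_{i,j-1}$ for $i\in I$. Its order divides $p$ times that of $\gamma_{j-1}$. If $p\in\pi_{j-1}$, then (a)--(d) hold with $R_j=R_{j-1}$. If $p\notin\pi_{j-1}$, then no member of $\pi_{j-1}$ divides $p-1$, by the definition of the closure. By (c) and the last assertion of the lemma, $f_{i,j}=0$ for all $i\in I$. So (a)--(d) hold with $R_j=R_{j-1}\cup\{p\}$.

Suppose $M$ is not abelian. By Lemma \ref{structure}, its simple factors are standard, of degree divisible by a prime $p\in P$. Put $R_j=R_{j-1}\cup\{p\}$. Lemma \ref{nonabelian} gives a lift $\gamma_j$ which is a $\pi_j$-element and has $f_{i,j}=0$ for all $i\in I$. Again (a)--(d) hold.

We arrive at an element $\gamma_t\in G$ in the coset $\gamma$. If it had a fixed point in some $\Omega_i$, then (d) would give $|R_t|<k$, and (b) would give $P_i\subseteq\overline{Q\cup R_t}$. This contradicts \eqref{closurecond}, so $\gamma_t$ is a derangement. \qed

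\section{Generic integers}\label{sec:generic}

From now on $k\ge2$ is fixed, and implied constants may depend on it. For $x\ge16$ put
\[
y=y(x)=(\log x)^{2k+10}.
\]
The classical estimates on primes and multiplicative functions used below can be found in \cite{Tbook}.

\subsection{Indices in simple groups}
The following is a weak form of the count carried out in \cite{CNT}. We include a proof, because we must also count nonstandard actions whose degree happens to equal $\ell$ or $\ell+1$ for a prime $\ell$.

\begin{prop}\label{sparse}
The set $\cD$ has $O(X^{4/5})$ elements up to $X$.
\end{prop}

\begin{proof}
The number of integers up to $X$ composed of $w$ given primes is at most
\[
X^{0.52}\prod_p(1-p^{-0.52})^{-1}\le X^{0.52}\exp\big(O(w^{0.48})\big),
\]
the product being over those primes. Hence a group $T$ with $\log|T|\ll(\log X)^2$ contributes $O(X^{0.53})$ indices up to $X$.

The numbers $d(d-1)$ contribute $O(X^{1/2})$, and any finite list of groups contributes $O(1)$. By the classification of finite simple groups, it remains to treat the groups $A_d$ with $d\ge7$ and the groups of Lie type.

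An intransitive maximal subgroup of $A_d$, other than a point stabilizer, has index $\binom dj$ with $2\le j\le d/2$. There are $O(X^{1/2}\log X)$ such numbers up to $X$. A transitive subgroup with $b\ge2$ blocks of size $a\ge2$ has index at least
\[
\frac{d!}{(a!)^b\,b!}=\prod_{i=2}^b\binom{ia-1}{a-1}\ge2^{(a-1)(b-1)}\ge2^{d/4}.
\]
A primitive proper subgroup has index at least $\frac12\lfloor(d+1)/2\rfloor!$, by Bochert's theorem \cite[Theorem 3.3B]{DM}. So transitive proper subgroups of index at most $X$ occur only for $d\ll\log X$, and they contribute $O(X^{0.53}\log X)$.

Let $T$ be of Lie type, of rank $\rho$, over a field of $\ell^f$ elements with $\ell$ prime. Then $\log|T|\ll\rho^2f\log\ell$. If $T$ contributes an index up to $X$, it has a nontrivial complex representation of dimension at most $X$. The lower bounds of Landazuri and Seitz \cite{LS} for such dimensions give $\rho f\log\ell\ll\log X$, and also $\ell^2\ll X$ unless $T=\PSL_2(\ell)$. In $\PSL_2(\ell)$, a maximal subgroup other than a point stabilizer has order $O(\ell)$ by Dickson's list \cite[II.8.27]{Huppert}, so $\ell^2\ll X$ in this case too.

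Thus there are $O((\log X)^2)$ groups for each $\ell$, all with $\log|T|\ll(\log X)^2$. Those with $\ell\le X^{1/4}$ contribute $O(X^{0.78}(\log X)^2)$. If $\ell>X^{1/4}$, then $\rho$ is bounded and $|T|\le X^{O(1)}$, so $|T|$ has $X^{o(1)}$ divisors. These groups contribute at most $X^{1/2+o(1)}$.
\end{proof}

\subsection{The dense part of an integer}
Write $n=p_1p_2\cdots p_w$ with primes $p_1\le\dots\le p_w$. The integer $n$ is {\em $y$-dense} if $p_j\le y\,p_1\cdots p_{j-1}$ for every $j$. By \cite[Lemme 2.2]{Ten}, this is the same as asking that the ratios of consecutive divisors of $n$ be at most $y$. Saias \cite[Th\'eor\`eme 1]{Saias} proved that, uniformly for $X\ge y\ge2$,
\begin{equation}\label{saias}
\#\{n\le X:\ n\text{ is $y$-dense}\}\ll\frac{X\log y}{\log X}.
\end{equation}
The same bound is trivial for $2\le X<y$.

For $n\le x$, let $s(n)$ be the longest initial product $p_1\cdots p_j$ which is $y$-dense, possibly the empty one, and put $r(n)=n/s(n)$. Every prime factor of $r(n)$ exceeds $y\,s(n)$. This factorization depends on $x$, through $y$.

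\begin{lem}\label{convolution}
Let $0\le\alpha\le1$. Let $A$ be a set of positive integers having at most $BX/(\log2X)^\alpha$ elements up to $X$, for all $1\le X\le x$. Then
\[
\#\{n\le x:\ r(n)\in A\}\ll\frac{Bx(\log\log x)^2}{(\log x)^\alpha}.
\]
\end{lem}

\begin{proof}
Let $J$ be the integer with $2^{J-1}\le x<2^J$. For $1\le j\le J$, there are $O(2^j\log y/j)$ possible values of $s(n)$ in $[2^{j-1},2^j)$, by \eqref{saias}. For each of them there are $O\big(Bx2^{-j}(J+1-j)^{-\alpha}\big)$ possible values of $r(n)$. The total is
\[
\ll Bx\log y\sum_{j=1}^J\frac1{j(J+1-j)^\alpha}\ll Bx\log y\,\frac{\log J}{J^\alpha},
\]
as one sees by splitting the sum at $J/2$. Since $\log y\ll\log\log x$, the lemma follows.
\end{proof}

\subsection{Chains ending in the prime factors of an integer}
Call $n\le x$ {\em $x$-generic} if it satisfies the following two conditions.

(G1) No divisor of $n$ exceeding $y$ lies in $\cD$, and $p^2\nmid n$ for all primes $p>y$.

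(G2) There is no prime $q>y$ from which chains of length at most $k$ lead to two different prime factors of $n$.

Chains of length zero are allowed in (G2). So (G2) also forbids a chain of length at most $k$ between two different prime factors of $n$ exceeding $y$.

\begin{lem}\label{mostgeneric}
All but $O(x/(\log x)^2)$ of the integers $n\le x$ are $x$-generic.
\end{lem}

\begin{proof}
By Proposition \ref{sparse} and partial summation, the number of $n$ violating (G1) is at most
\[
\sum_{d\in\cD,\ d>y}\frac xd+\sum_{p>y}\frac x{p^2}\ll\frac{x}{y^{1/5}}.
\]
Put $L=1+\log x$. For any prime $q$, the sum of $1/p$ over the primes $p\le x$ with $q\mid p-1$ is at most $\sum_{j\le x}1/(jq)\le L/q$. Iterating, the sum of $1/p$ over the primes $p\le x$ reached from $q$ by chains of length at most $k$ is at most $2L^k/q$. Hence the number of $n$ violating (G2) is at most
\[
x\sum_{q>y}\Big(\frac{2L^k}q\Big)^2\ll\frac{xL^{2k}}y .
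\]
Both bounds are $O(x/(\log x)^2)$.
\end{proof}

\begin{lem}\label{independent}
For $1\le i\le k$, let $n_i$ be $x_i$-generic, and let $n_i=s_ir_i$ be the factorization defined by $y_i=y(x_i)$. Let $P_i$ be the set of prime factors of $r_i$, and put $P=P_1\cup\dots\cup P_k$. Then

(i) each factorization $n_i=s_ir_i$ is $k$-admissible;

(ii) if $q\in P$ and $q>y_i$, then $\overline{\{q\}}$ contains at most one member of $P_i$.
\end{lem}

\begin{proof}
The prime factors of $r_i$ exceed $y_is_i\ge ks_i$, so they are odd, and $r_i$ is squarefree by (G1). A divisor of $n_i$ larger than $s_i$ is divisible by one of these primes. It therefore exceeds $y_i$, and is not in $\cD$ by (G1). This proves (i).

If a chain in $P$ had length at least $k$, two of its first $k+1$ members would lie in the same $P_j$, contrary to (G2) for $n_j$. So all chains in $P$ have length less than $k$, and (ii) follows from (G2) for $n_i$.
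\end{proof}

\section{Orbit lengths outside a thin set}\label{sec:thin}

We now apply the criterion in three settings. Write $\nu(r)$ for the number of prime factors of $r$, counted with multiplicity.

\subsection{Lengths in a bounded range}
We prove the upper bound in Theorem \ref{sharp}. Let $\cZ$ be the set of $n\le x$ which are not $x$-generic or have $\nu(r(n))<k$. By Landau's estimate, for $1\le X\le x$,
\[
\#\{r\le X:\ \nu(r)<k\}\ll\frac{X(\log\log x)^{k-2}}{\log2X}.
\]
Lemmas \ref{convolution} and \ref{mostgeneric} now give $|\cZ|\ll x(\log\log x)^k/\log x$.

Let $n_1,\dots,n_k\le x$ lie outside $\cZ$, and apply Lemma \ref{independent} with every $x_i$ equal to $x$. All members of $P$ exceed $y$, so the closure of fewer than $k$ of them contains fewer than $k$ members of $P_i$. But $|P_i|\ge k$. By Corollary \ref{lengths}, the tuple is not intersective. Hence $z_k(x)\le|\cZ|$, and there are at most $k|\cZ|x^{k-1}$ intersective tuples in $[1,x]^k$. \qed

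\subsection{Lengths of arbitrary size}
We prove Theorem \ref{main}. The new difficulty is that a prime coming from a short orbit may divide $p-1$ for many primes $p$ coming from a long orbit. So we need some information on the distribution of prime factors in progressions.

Put $z(u)=\exp(e^u)$. By the Brun--Titchmarsh inequality and partial summation, there is an absolute constant $c\ge1$ such that
\begin{equation}\label{BT}
\sum_{p\le z(u),\ q\mid p-1}\frac1p\le\frac{cu}q
\end{equation}
for all odd primes $q$ and all $u\ge1$. Put $q^*=(ec)^4$.

Given $n\ge16$, let $x$ be the power of $2$ with $x/2<n\le x$, and set
\[
y=y(x),\qquad u(n)=\lceil\log\log x\rceil,\qquad v(n)=\lceil\log\log y\rceil .
\]
Then $v(n)\to\infty$ with $n$, and $v(n)\ll\log u(n)$. Call $n$ {\em typical} if the following hold.

(T1) $n$ is $x$-generic, and $\nu(r(n))\ge u(n)/3$.

(T2) For every integer $u\ge v(n)$, fewer than $10u$ primes $p\le z(u)$ divide $n$.

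(T3) For every integer $u\ge v(n)$ and every prime $q\ge q^*$, fewer than $u/\sqrt q+\sqrt u$ primes $p\le z(u)$ with $q\mid p-1$ divide $n$.

\begin{lem}\label{typical}
The typical integers have natural density one.
\end{lem}

\begin{proof}
It is enough to show that each condition fails for $o(x)$ integers in $(x/2,x]$, as $x\to\infty$ through powers of $2$. On such an interval $u(n)$ and $v(n)$ are constant.

We have $\sum_{r\le X}2^{-\nu(r)}\ll X/(\log2X)^{1/2}$ and $2^{u(n)/3}\ll(\log x)^{1/4}$. So Lemma \ref{convolution} applies to $A=\{r:\nu(r)<u(n)/3\}$ with $\alpha=1/2$ and $B\ll(\log x)^{1/4}$. Together with Lemma \ref{mostgeneric}, this deals with (T1).

Suppose the reciprocals of a set of primes have sum at most $\lambda$. Then the number of $n\le x$ divisible by at least $t$ of them is at most
\[
x\lambda^t/t!\le x(e\lambda/t)^t .
\]
For (T2) take $t=10u$ and $\lambda=3u/2$, which is allowed for large $u$ by Mertens' estimate. The number of exceptions is at most $x\sum_{u\ge v(n)}2^{-u}=o(x)$.

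For (T3) take $t=\lceil u/\sqrt q+\sqrt u\,\rceil$ and $\lambda=cu/q$, by \eqref{BT}. Then $e\lambda/t\le ec/\sqrt q\le q^{-1/4}$. The number of exceptions is at most
\[
x\sum_{u\ge v(n)}\ \sum_{q\ge q^*}q^{-\sqrt u/4}=o(x). \qedhere
\]
\end{proof}

Let $\cZ_k$ consist of the integers which are not typical, together with those below a large constant $n^*$ depending on $k$. It has density zero. Adding a copy of an orbit does not change the set of derangements, so it suffices to show that a $k$-tuple $(n_1,\dots,n_k)$ with no entry in $\cZ_k$ is not intersective.

Let $x_j$ be the power of $2$ attached to $n_j$, and use the notation of Lemma \ref{independent}. We have $|P_j|\le2\log x_j$, and every member of $P_j$ exceeds $y_j$. So, for $n^*$ large, all members of $P$ are at least $q^*$, and
\begin{equation}\label{smallsum}
\sum_{q\in P}\frac1{\sqrt q}\le\sum_{j=1}^k\frac{2\log x_j}{\sqrt{y_j}}\le\frac1{6k}.
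\end{equation}

Fix $i$, write $u=u(n_i)$ and $v=v(n_i)$, and put
\[
S=\{q\in P:\ q\le y_i\},\qquad
S'=\{p\in P:\ p\le n_i,\ \ q\mid p-1\text{ for some }q\in S\}.
\]
If $P_j$ meets $S$, then $y_j<y_i$, so $v(n_j)\le v$. Since $y_i\le z(v)$, condition (T2) for these $n_j$ gives $|S|\le10kv$. If $P_j$ meets $S'$, then $y_j<n_i\le x_i$, so $v(n_j)\le u$. Since $n_i\le z(u)$, condition (T3) for these $n_j$ and \eqref{smallsum} give
\[
|S'|\le k\sum_{q\in S}\Big(\frac u{\sqrt q}+\sqrt u\Big)\le\frac u6+10k^2v\sqrt u .
\]

Now let $R\subseteq P$ with $|R|<k$, and consider a chain in $P$ from $R$ to a prime $p\in P_i$. As $y_i<p\le n_i$, the chain has a first member exceeding $y_i$, and this member lies in $R\cup S'$. By Lemma \ref{independent}(ii), it determines $p$. Therefore
\[
|P_i\cap\overline R|\le|R|+|S'|<k+\frac u6+10k^2v\sqrt u .
\]
Since $v\ll\log u$, the right side is less than $u/3$ when $n^*$ is large. But $|P_i|\ge u/3$ by (T1). So $P_i\not\subseteq\overline R$, and Corollary \ref{lengths} completes the proof of Theorem \ref{main}. \qed

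\subsection{One length fixed}
We prove Theorem \ref{fixed}(i), taking $k=2$ in \S\ref{sec:generic}. Let $m$ be odd, and let $x$ be so large that $y>m$. Suppose $n\le x$ is $x$-generic, and that $G$ acts without a derangement with two orbits $\Omega'$ and $\Omega$, of lengths $m$ and $n$.

Let $N$ be the kernel of the action on $\Omega'$. By \cite[Theorem 1]{FKS}, the transitive group $G/N$ contains a derangement $\gamma$ of $\Omega'$ whose order is a power of a prime $q'$. Necessarily $q'\mid m$, so $q'$ is odd. The number of $N$-orbits on $\Omega$ divides both $n$ and $m!$, and so it divides $s(n)$.

Apply Theorem \ref{criterion} to the single orbit $\Omega$, with $Q=\{q'\}$. The factorization $n=s(n)r(n)$ is $2$-admissible, and hence $1$-admissible. The coset $\gamma$ contains no derangement of $\Omega$, so \eqref{closurecond} must fail, with $R=\emptyset$. Thus every prime factor of $r(n)$ is reached from $q'$ by a chain whose later members divide $r(n)$. Such a chain has positive length since $q'<y$, and has length at most one by (G2). So every prime factor of $r(n)$ is $1$ modulo $q'$.

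By a theorem of Landau, for fixed $h\ge2$ and all $X\ge1$,
\begin{equation}\label{landau}
\#\{r\le X:\ h\mid p-1\text{ for all primes }p\mid r\}\asymp_h\frac X{(\log2X)^{1-1/\varphi(h)}} .
\end{equation}
For $h=q'$ the exponent is at least $\alpha$, because $q'\ge q$. Apply Lemma \ref{convolution} for each prime $q'\mid m$, and add the nongeneric integers counted in Lemma \ref{mostgeneric}. This gives $E_m(x)\ll_m x(\log\log x)^2/(\log x)^\alpha$. \qed

\section{Examples of intersective pairs}\label{sec:examples}

The two families below supply the lower bounds. In both, the fixed points are forced by the multipliers which appeared in Lemma \ref{abelian}.

Suppose that $r>1$ and that every prime factor of $r$ is $1$ modulo $h\ge2$. By Hensel's lemma and the Chinese remainder theorem, there is $\zeta\in(\Z/r\Z)^\times$ of order $h$ which has order $h$ modulo each prime factor of $r$. Then $\mu-1$ is a unit for every $\mu\ne1$ in $\langle\zeta\rangle$, so every map $z\mapsto\mu z+b$ with such a $\mu$ has a fixed point in $\Z/r\Z$.

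\subsection{Pairs arising from Frobenius groups}
Let the group of maps $z\mapsto\mu z+b$, with $\mu\in\langle\zeta\rangle$ and $b\in\Z/r\Z$, act on $\Z/r\Z$. Let it also act on $\langle\zeta\rangle$, through multiplication by $\mu$. An element with $\mu\ne1$ has a fixed point in the first set, and one with $\mu=1$ fixes the second set pointwise. This classical example shows that $(h,r)$ is intersective.

In particular, the $k$-tuple $(p-1,p,\dots,p)$ is intersective for every odd prime $p$. The sets $\{p-1,p\}$ are pairwise disjoint. So $z_k(x)$ is at least the number of odd primes up to $x$, which completes the proof of Theorem \ref{sharp}. Likewise, every tuple beginning with $2$ and an odd number is intersective, and there are $\gg x^{k-1}$ of these in $[1,x]^k$.

\medskip
{\bf Remark.} The set $\cZ_k$ of Theorem \ref{main} cannot be as thin as the sets in Theorem \ref{sharp}. If $h\ge2$ is not in $\cZ_k$, then $\cZ_k$ contains every $r>1$ whose prime factors are all $1$ modulo $h$. By \eqref{landau}, it has $\gg x/(\log x)^{1-1/\varphi(h)}$ elements up to $x$.

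\subsection{Pairs arising from an induced character}
Let $m$ be a power of the prime $q$, and take $r$ and $\zeta$ as above with $h=q$. Fix a nontrivial additive character $\chi:\F_m\to\langle\zeta\rangle$. We use the monomial representation of the affine group of $\F_m$, over $\Z/r\Z$, which is induced from the character $\chi$ of the translation subgroup.

Explicitly, put
\[
\Omega_1=\F_m,\qquad\Omega_2=\F_m^\times\times\Z/r\Z .
\]
Given $a\in\F_m^\times$, $b\in\F_m$ and a function $w:\F_m^\times\to\Z/r\Z$, define a permutation of $\Omega_1\sqcup\Omega_2$ by
\[
t\mapsto at+b,\qquad (c,z)\mapsto\Big(ac,\ \chi\Big(\frac b{ac}\Big)z+w(c)\Big).
\]
These permutations form a group, because
\[
\chi\Big(\frac{b'}{a'ac}\Big)\chi\Big(\frac b{ac}\Big)=\chi\Big(\frac{a'b+b'}{a'ac}\Big).
\]
Its orbits are $\Omega_1$ and $\Omega_2$. An element with $a\ne1$ or $b=0$ has a fixed point in $\Omega_1$. If $a=1$ and $b\ne0$, choose $c$ with $\chi(b/c)\ne1$; then the element has a fixed point in $\{c\}\times\Z/r\Z$. We have proved the following.

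\begin{prop}
Let $m$ be a power of a prime $q$, and let $r>1$ have all its prime factors congruent to $1$ modulo $q$. Then the pair $(m,(m-1)r)$ is intersective.
\end{prop}

Together with \eqref{landau}, this proves Theorem \ref{fixed}(ii).

\medskip
\noindent Example 1. Take $m=4$, so that $\chi$ is quadratic. Then $(4,n)$ is intersective for every $n>3$ with $n\equiv3\pmod6$, a set of density $1/6$.

\medskip
\noindent Example 2. Take $m=3$. The two families give the intersective pairs $(3,r)$ and $(3,2r)$ for $r=7,13,19,31,\dots$. By Theorem \ref{fixed},
\[
\frac x{\sqrt{\log x}}\ll E_3(x)\ll\frac{x(\log\log x)^2}{\sqrt{\log x}} .
\]
Condition \eqref{AEcond} holds for $(3,n)$ only when $n\equiv3$ or $5\pmod6$. So the behavior of the pair $(3,55)$ observed in \cite{AE} is shared by almost all $n$ in the other four residue classes.

\end{document}
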